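\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Xss}{X^{\mathrm{ss}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}

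\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Configurations of real flags and the real rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a real semisimple group of real rank $\ell$ act on a product of its flag varieties. We prove that the real locus of every complex orbit has at most $2^\ell$ connected components, and we list the simple groups for which this bound is attained. In particular, the map from the real GIT quotient to the real points of the complex one has fibres with at most $2^\ell$ points. We also decide for which groups this map is always open onto its image, and we compute all its fibres for the real forms of $\SL_n(\C)$.
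\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Configurations of real flags}
Triples of distinct points of the real projective line are all equivalent under $\SL_2(\C)$, but they fall into two classes under $\SL_2(\R)$. Into how many real classes can a complex class of configurations of flags split?

Let $G$ be a connected semisimple real algebraic group, $\fg$ its Lie algebra and $\ell$ its real rank. By a \emph{flag variety} of $G$ we mean a quotient $G/P$ by a parabolic subgroup defined over $\R$. Let
$$X=F_1\times\cdots\times F_r$$
be a product of flag varieties of $G$. An ample linearized line bundle on $X$ determines a semi-stable locus $\Xss$ and a GIT quotient $Y$. Write $\Xss(\R)/G(\R)$ for the space of closed $G(\R)$-orbits in $\Xss(\R)$. For closed orbits, our question concerns the fibres of the natural map
$$\theta\colon \Xss(\R)/G(\R)\longrightarrow Y(\R).$$

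\subsection{What is known about $\theta$}
Falbel, Maculan and Sarfatti \cite{FMS} studied this map for the real forms of $\SL_n(\C)$. Their general result \cite[Theorem 1.2]{FMS}, which builds on work of Luna, Birkes \cite{Bi} and Richardson--Slodowy \cite{RS}, asserts that $\theta$ is proper, has finite fibres and is open onto its image. They then examine the fibres for two families: flags line-hyperplane under $\SL_n(\R)$ and $\SU(1,n-1)$, and four planes in $\C^4$.

A non-empty fibre is the kernel of $\mathrm H^1(\R,G_x)\to \mathrm H^1(\R,G)$, where $G_x$ is the stabilizer of a point $x$ representing an element of the fibre. This is recalled in \cite{FMS}; see \cite{Ac} for general actions and \cite{HS} for quivers. The description is effective when $G_x$ is known, as it is for symmetric spaces \cite{CT}.

When $G_x$ is trivial, the real locus of the orbit is $G(\R)$, which has at most $2^\ell$ components by a theorem of Matsumoto \cite[14.4]{BT}. For general homogeneous spaces there is no bound in terms of $\ell$. For instance, $\SU(1,n-1)$ has real rank one, and the complex orbit of a regular elliptic element of its Lie algebra contains $n$ real orbits.

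\subsection{Statement of the results}

\subsubsection{The size of the fibres}
For configurations of flags, Matsumoto's bound holds whatever the stabilizer is.

\begin{theorem}\label{thm:bound}
For every $x\in X(\R)$, the real locus of the orbit $G\cdot x$ has at most $2^\ell$ connected components. In particular, for every linearization, each fibre of $\theta$ has at most $2^\ell$ points.
\end{theorem}

No genericity or semi-stability is assumed, and the bound depends neither on the number of flags nor on their types.

Let $\Sigma$ be the restricted root system of $\fg$ and $W$ its Weyl group. In the next two statements, $F$ is any flag variety of $G$ other than a point, and $F^r$ is polarized by the same ample line bundle on each factor.

\begin{theorem}\label{thm:sharp}
Let $\fg$ be simple and non-compact. The bound $2^\ell$ is attained, for some $X$ and $x$, if and only if $\Sigma$ is of type $C_\ell$ or $BC_\ell$ and its longest roots have odd multiplicity. Equivalently, $\fg$ is of hermitian type or is one of $\fsp(p,q)$, $\fso(2m,1)$, $\ff_{4(-20)}$.

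In these cases, if $G$ is simply connected and $r$ is a large enough multiple of $|W|$, the map $\theta$ for $X=F^r$ has a fibre with exactly $2^\ell$ points.
\end{theorem}

Here $C_1=A_1$ and $C_2=B_2$. Smaller bounds for the remaining groups are given in Propositions \ref{prop:linear}, \ref{prop:orthogonal} and \ref{prop:exceptional}.

\subsubsection{Openness}
The openness asserted in \cite[Theorem 1.2]{FMS} does not hold in general. Already in \cite[\S4.6]{FMS}, for triples of isotropic lines, $\theta$ maps a closed arc onto a circle by gluing its ends. The correct statement is as follows.

\begin{theorem}\label{thm:open}
Let $\fg$ be absolutely simple and non-compact.
\begin{enumerate}
\item If $\Sigma$ is of type $A$, then $\theta$ is always open onto its image, and it is injective when $G$ is adjoint.
\item Otherwise, for $X=F^r$ with $r$ a large enough multiple of $|W|$, the map $\theta$ is neither injective nor open onto its image.
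\end{enumerate}
\end{theorem}

\subsubsection{Real forms of $\SL_n(\C)$}
In the setting of \cite{FMS} every fibre can be computed. Let $y\in Y(\R)$, and let $x$ be a complex point of the closed orbit above $y$. As a vector space with a family of subspaces, $x$ is a direct sum $\bigoplus E_i^{m_i}$ with the $E_i$ indecomposable and pairwise non-isomorphic.

Call $E_i$ \emph{real} (resp.\ \emph{quaternionic}) if it has an antilinear automorphism of square $1$ (resp.\ $-1$). Call it \emph{hermitian} if it carries a non-degenerate hermitian form for which each of its flags is its own orthogonal. In that case let $s_i$ be the number of positive squares of this form minus the number of negative ones.

\begin{theorem}\label{thm:SL}
The fibre $\theta^{-1}(y)$ is described as follows.
\begin{enumerate}
\item[(a)] For $\SL_n(\R)$, it is empty if some quaternionic $E_i$ has odd multiplicity. Otherwise it has two points if every real $E_i$ has even dimension, and one point if not.
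\item[(b)] For $\SL_{n/2}(\HH)$, it is empty if some real $E_i$ has odd multiplicity, and is a point otherwise.
\item[(c)] For $\SU(p,q)$, its cardinality is the coefficient of $t^{p-q}$ in
$$\prod_{E_i\ \mathrm{hermitian}}\ \sum_{a=0}^{m_i}t^{(m_i-2a)s_i}.$$
\end{enumerate}
\end{theorem}

This is an application of standard descent arguments; compare \cite{HS} for stable quiver representations and \cite{QSS} for hermitian forms. We use it to extend \cite[Theorem 1.4]{FMS} to all signatures and all closed orbits, and to correct two cases of \cite[Theorem 1.6]{FMS}.

\subsection{Organization of the paper}
Section \ref{sec:conventions} collects the facts we use. Section \ref{sec:tuples} replaces flags by tuples in a Cartan subspace $\fp$. Classical groups are treated in Section \ref{sec:classical}, by counting invariant forms. For exceptional groups, a Sylow argument in Section \ref{sec:exceptional} places all the real orbits in the centralizer of a single involution, and this permits an induction along Berger's list of symmetric pairs. Theorems \ref{thm:bound}--\ref{thm:open} are deduced in Section \ref{sec:large}, and Theorem \ref{thm:SL} is proved in Section \ref{sec:SL}.

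\section{Conventions and reminders}\label{sec:conventions}

\subsection{Cartan decompositions}
We write $\Int(\fg)$ for the connected group of inner automorphisms of a Lie algebra $\fg$. Suppose $G$ adjoint, so that $G(\C)=\Int(\fg_\C)$ and $G(\R)^0=\Int(\fg)$.

A Cartan decomposition $\fg=\fk\oplus\fp$ has a Cartan involution $\tau$, extended $\C$-linearly, and a compact form $\fu=\fk\oplus i\fp$. Put $U=\Int(\fu)$. Let $\sigma$ and $\kappa$ be the conjugations of $\fg_\C$ with respect to $\fg$ and $\fu$, so that $\sigma=\kappa\tau$. The centralizer $K$ of $\tau$ in $U$ is a maximal compact subgroup of $G(\R)$.

For $\xi\in\fp$, the non-negative eigenspaces of $\ad\xi$ define a real parabolic subgroup $P(\xi)$. Every real parabolic subgroup is of this form, and $P(\xi)(\C)\cap U$ is the centralizer of $\xi$ in $U$.

\subsection{Real GIT}\label{sec:GIT}
If $O$ is a $G$-orbit, the $G(\R)^0$-orbits in $O(\R)$ are open, so they are its connected components. If $G$ is simply connected, then $G(\R)$ is connected.

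The space $\Xss(\R)/G(\R)$ is Hausdorff, the map $\theta$ is proper, and a real orbit is closed if and only if its complex orbit is closed \cite{Bi,RS}. Hence
$$\theta^{-1}(y)=O(\R)/G(\R),$$
where $O$ is the closed orbit above $y$.

We also use the Kempf--Ness theorem \cite[Chapter 8]{GIT}: a zero of the moment map is semi-stable, its orbit is closed in $\Xss$, and its stabilizer is the complexification of its stabilizer in $U$.

\subsection{Restricted roots}\label{sec:roots}
Let $G$ be adjoint, $\fa\subset\fp$ a maximal abelian subspace, and $A$ the corresponding split torus. Its character group is $\Z\Sigma$.

Let $m\in G(\R)$ centralize $\fa$. Then $m$ can be joined, inside the centralizer of $\fa$, to an element of $A(\R)$ \cite[14.4]{BT}. If $m\in G(\R)^0$, this element can be taken to be a product of elements $\exp(\pi i\beta^\vee)$ with $\beta\in\Sigma$ \cite[\S VII.5]{Kn}. So there is a homomorphism $\chi\colon\Z\Sigma\to\{\pm1\}$ with
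\begin{equation}\label{eq:det}
\operatorname{sign}\det(m|_{\fg_\alpha})=\chi(\alpha)^{\dim\fg_\alpha}\qquad(\alpha\in\Sigma).
\end{equation}
For $m\in G(\R)^0$ one can take $\chi=(-1)^{\langle\cdot,\lambda\rangle}$, with $\lambda$ a sum of coroots.

Let $\fg$ be absolutely simple and non-compact. By the tables in \cite[Appendix C]{Kn}, $\Sigma$ is of type $A$ exactly for $\fsl_n(\R)$, $\fsl_n(\HH)$, $\fso(p,1)$ and $\fe_{6(-26)}$. In all other cases the longest roots have odd multiplicity. In type $G_2$ all multiplicities are $1$.

\section{From flags to tuples in $\fp$}\label{sec:tuples}

\begin{definition}
For a real reductive Lie algebra $\fg$ and $\xi\in\fg^r$, let $N(\fg,\xi)$ be the number of connected components of $(\Int(\fg_\C)\cdot\xi)\cap\fg^r$. The tuple $\xi$ is \emph{symmetric} if it lies in $\fp^r$ for some Cartan decomposition.
\end{definition}

The number $N(\fg,\xi)$ is the product of the numbers attached to the projections of $\xi$ to the simple ideals of $\fg$. These projections are symmetric if $\xi$ is. A symmetric tuple in a compact simple algebra is zero, so it has $N=1$. For a complex simple algebra regarded as real, the real locus is a single orbit of a connected complex group, so again $N=1$.

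\begin{proposition}\label{prop:reduction}
Let $x\in X(\R)$ and $O=G\cdot x$. There are a symmetric tuple $\xi\in\fg^r$ and an equivariant map $G\cdot\xi\to O$ which, on real points, is surjective and induces a bijection of connected components.
\end{proposition}

\begin{proof}
We may assume $G$ adjoint. Let $G_x=L\ltimes R$ be a Levi decomposition over $\R$, with $L$ reductive and possibly disconnected. Choose a maximal compact subgroup of $L(\C)\rtimes\langle\sigma\rangle$ containing $\sigma$, and enlarge it to a maximal compact subgroup of $G(\C)\rtimes\langle\sigma\rangle$. This gives a $\sigma$-stable compact form $U$, hence a Cartan decomposition of $\fg$, such that $L(\C)\cap U$ is Zariski dense in $L$.

Write the stabilizer of $x_j$ as $P(\xi_j)$ with $\xi_j\in\fp$. The group $L(\C)\cap U$ fixes every $\xi_j$, so $L\subset G_\xi\subset G_x$. The group $G_\xi$ is $\kappa$-stable, hence reductive. It therefore meets $R$ trivially, and $G_\xi=L$.

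The fibre of $G/L\to G/G_x$ over a real point $x'$ is a principal homogeneous space under the unipotent radical of $G_{x'}$. Its real locus is thus non-empty and connected. On real points the map is a submersion, hence open, and the claim follows.
\end{proof}

It remains to bound $N(\fg,\xi)$ for $\fg$ absolutely simple and non-compact. In the next two sections $\xi$ is always symmetric, and we abbreviate $N(\fg,\xi)$ to $N(\fg)$.

\section{Classical groups}\label{sec:classical}

\subsection{Setup}
Let $V$ be the standard module of $\fg$, a vector space over $D=\R$, $\C$ or $\HH$. We regard $V$ as a module over the operators $\xi_1,\dots,\xi_r$. These are self-adjoint for a positive definite hermitian product. So $V$ is semisimple, and their real linear combinations are diagonalizable with real eigenvalues.

If $\xi'$ is a real point of the complex orbit of $\xi$, then $(V,\xi')\simeq(V,\xi)$ over $D$. This is the Noether--Deuring argument: the real vector space of intertwiners contains an invertible element, because its complexification does. Since $\GL_n(\HH)$ is connected and $\GL_n(\R)$ has two components, we obtain:

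\begin{proposition}\label{prop:linear}
For $\fg=\fsl_n(D)$ with $D=\R$ or $\HH$, the real points of the complex orbit of $\xi$ form one $\GL_n(D)$-orbit. Thus $N(\fsl_n(\R))\le2$ and $N(\fsl_n(\HH))=1$.
\end{proposition}

\subsection{Invariant forms}
Now let $\fg$ be one of $\fso(p,q)$, $\fsp(2n,\R)$, $\fsu(p,q)$, $\fsp(p,q)$, $\fso^*(2n)$. It is defined by a hermitian or skew-hermitian form $h$ on $V$ of Witt index $\ell$. An \emph{invariant form} on a module will mean a non-degenerate form of the same kind as $h$ for which the $\xi_j$ are skew-adjoint.

Transporting $h$ by an isomorphism $(V,\xi')\simeq(V,\xi)$ gives an invariant form $h'$ on $(V,\xi)$ which is isometric to $h$. The class of $h'$ under module automorphisms determines the orbit of $\xi'$ under the isometry group $\mathrm U(h)$. We count these classes by the usual method \cite{QSS}.

Let $E$ be a simple module with an invariant form $h_E$. Any other one is $h_E(a\,\cdot,\cdot)$ with $a\in\End(E)$ self-adjoint. The field $\R[a]$ is $\R$ or $\C$ and consists of self-adjoint elements. So $a=\pm d^2$ with $d$ self-adjoint, and the new form is isomorphic to $\pm h_E$.

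We call $E$ \emph{signed} if the $\xi_j$ are not all zero on $E$ and $h_E\not\simeq-h_E$. Let $b$ be the number of signed summands of $V$, counted with multiplicity. Let $\rho$ be the largest rank of a real linear combination of the $\xi_j$ on the standard module of $\fg_\C$.

\begin{lemma}\label{lem:signs}
The $\mathrm U(h)$-orbit of $\xi'$ is determined by a sign pattern $\epsilon\in\{\pm1\}^b$. Moreover,
\begin{equation}\label{eq:rank}
2b\le\rho\le2\ell\quad(D=\R,\C),\qquad\qquad 4b\le\rho\le4\ell\quad(D=\HH).
\end{equation}
In particular, $N(\fg)\le2^b\le2^\ell$ for $\fsp(2n,\R)$, $\fsu(p,q)$, $\fsp(p,q)$ and $\fso^*(2n)$.
\end{lemma}

\begin{proof}
Let $V_0$ be the common kernel of the $\xi_j$ and $V_1$ the sum of their images. Then $V=V_0\oplus V_1$, and this sum is orthogonal for every invariant form $h'$.

Split off non-degenerate simple submodules of $V_1$ as long as possible. In what remains, all simple submodules are totally isotropic. It is therefore an orthogonal sum of hyperbolic modules $E\oplus E^\dagger$, with $E$ simple and $E^\dagger$ its dual. Such an $E$ has no invariant form $h_E$, for otherwise $E\oplus E^\dagger$ would be isomorphic to $(E,h_E)\perp(E,-h_E)$.

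So $h'|_{V_1}$ is determined by the signs of the forms $\pm h_E$ on the $b$ signed summands. By Witt cancellation, $h'|_{V_0}$ is then determined too.

For a real combination $\zeta$ of the $\xi_j$, the sum of the positive eigenspaces is totally isotropic and dual to the sum of the negative ones. A generic $\zeta$ is non-zero on every signed summand. This gives \eqref{eq:rank}. Finally, $\mathrm U(h)$ is connected in the four cases listed.
\end{proof}

Note that $\rho$ does not depend on the real form. So \eqref{eq:rank} compares different real forms in which the same tuple is symmetric.

\subsection{Orthogonal groups}
Let $f_0=f_1=1$ and $f_q=f_{q-1}+f_{q-2}$ be the Fibonacci numbers, with $f_q=0$ for $q<0$.

\begin{proposition}\label{prop:orthogonal}
Let $p\ge q\ge1$ and $p+q\ge3$.
\begin{enumerate}
\item One has $N(\fso(p,q))\le2f_q$. This bound equals $2^q$ for $q\le2$ and is smaller for $q\ge3$.
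\item For $q=1$, the real points of the complex orbit form one $\SO(p,1)$-orbit. If moreover $p$ is odd, then $N=1$.
\item If $\xi$ is symmetric in two real forms $\fso(8,2)$ and $\fso^*(10)$ of $\fso_{10}(\C)$, then $N\le2$ for both.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A signed summand is indefinite. Its signature is not $(1,1)$, because $\fso(1,1)$ acts reducibly. So one of the forms $\pm h_E$ has at least one negative square, and the other has at least two. By induction on $b$, at most $f_k$ patterns have at most $k$ negative squares on the signed summands. Hence at most $f_q$ patterns occur.

We now pass from $\mathrm O(p,q)$, which has four components, to its identity component. Suppose first that the centralizer of $\xi$ in $\mathrm O(V_\C)$ lies in $\SO(V_\C)$. Then the following holds:
\begin{itemize}
\item[$(*)$] each $\mathrm O(p,q)$-orbit meets $\SO(V_\C)\cdot\xi$ in at most one $\SO(p,q)$-orbit.
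\end{itemize}
Whenever $(*)$ holds, $N$ is at most twice the number of patterns that occur.

Suppose next that the centralizer contains an element of determinant $-1$. Its generalized eigenspace for $-1$ is a non-degenerate submodule of odd dimension. So $V_\C$ has a self-dual simple submodule $E'$ of odd dimension $e$, whose invariant bilinear form is necessarily symmetric.

If $E'\simeq E_\C$ for a real module $E$, then $E$ is an orthogonal summand for every $h'$. The reflection in $E$ is a module automorphism of determinant $-1$, and $(*)$ holds again.

Otherwise $e\ge3$, and $E'$ regarded as a real module is a simple summand of $V$. The real part of its form has signature $(e,e)$, and multiplication by $i$ reverses it. This summand is not signed and uses at least three negative squares. So $q\ge3$ and $N\le4f_{q-3}\le2f_q$.

(2) Here $(*)$ holds and only one pattern occurs. If $p$ is odd, $-1$ lies in the non-identity component of $\SO(p,1)$.

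(3) By \eqref{eq:rank}, $\rho\le4$, so $b\le1$ for $\fso^*(10)$. For $\fso(8,2)$, property $(*)$ holds, so it suffices to see that only one pattern occurs.

Suppose that two patterns occur and differ at $E$. One of the forms $\pm h_E$ uses both negative squares. Every non-zero non-degenerate submodule of $V_1$ is indefinite, so $V_1=E$ and $\dim E\le4$. For $\fso^*(10)$, the sum of the images of the $\xi_j$ is then a quaternionic plane. On it $\xi$ acts through the first factor of $\fso^*(4)=\fsl_2(\R)\oplus\fsu(2)$. So $E_\C$ is the sum of two copies of a module defined over $\R$. By Noether--Deuring, $E$ is not simple, a contradiction.
\end{proof}

\section{Exceptional groups}\label{sec:exceptional}

\begin{proposition}\label{prop:exceptional}
For symmetric tuples, the following bounds hold.
$$
\begin{array}{c|ccccccc}
\fg&\fg_{2(2)}&\ff_{4(4)}&\ff_{4(-20)}&\fe_{6(6)}&\fe_{6(2)}&\fe_{6(-14)}&\fe_{6(-26)}\\\hline
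\ell&2&4&1&6&4&2&2\\
N\le&2&10&2&16&14&4&1
\end{array}
$$
$$
\begin{array}{c|ccccc}
\fg&\fe_{7(7)}&\fe_{7(-5)}&\fe_{7(-25)}&\fe_{8(8)}&\fe_{8(-24)}\\\hline
\ell&7&4&3&8&4\\
N\le&68&14&8&84&14
\end{array}
$$
\end{proposition}

\subsection{Setup}
Let $G$ be adjoint and $\xi\in\fp^r$ non-zero. Let $H$ be the centralizer of $\xi$ in $U$. As $\tau\xi=-\xi$, the set $\Gamma=H\sqcup H\tau$ is a compact group. Let $I$ be the set of $U$-conjugates of $\tau$ which lie in $H\tau$.

\begin{lemma}\label{lem:compact}
Every real point of $G(\C)\cdot\xi$ is $G(\R)$-conjugate to a point $u^{-1}\xi$ with $u\in U$ and $u\tau u^{-1}\in I$.
\end{lemma}

\begin{proof}
Let $g^{-1}\xi$ be real. Then $g\sigma g^{-1}$ is an involution in $G_\xi(\C)\rtimes\langle\sigma\rangle$, and this group has $H\rtimes\langle\sigma\rangle$ as a maximal compact subgroup. After multiplying $g$ on the left by an element of $G_\xi(\C)$, we may assume $g\sigma g^{-1}=h\sigma$ with $h\in H$. That is, $g=h\sigma(g)$.

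Write $g=e^Zu$ with $Z\in i\fu$ and $u\in U$. Uniqueness of this decomposition gives $u=h\sigma(u)$. Hence $u\sigma u^{-1}=g\sigma g^{-1}$, so $u^{-1}g\in G(\R)$ and $u\tau u^{-1}=h\tau$.
\end{proof}

Replacing $u$ by $hu$ with $h\in H$ leaves $u^{-1}\xi$ unchanged. So only the $H$-conjugacy class of $u\tau u^{-1}$ matters.

\subsection{A common involution}
Let $T$ be a maximal torus of $H$. Let $Q\subset N_\Gamma(T)$ be the preimage of a Sylow $2$-subgroup of $N_\Gamma(T)/T$; this is the familiar substitute for a Sylow subgroup in a compact Lie group. Call an involution $z\in H$ \emph{admissible} if it commutes with $Q$.

\begin{lemma}\label{lem:sylow}
\begin{enumerate}
\item Every element of $I$ is $H$-conjugate to an element of $Q$.
\item Every non-trivial $Q$-stable subgroup of $T[2]$ contains an admissible involution.
\item If there is no admissible involution, the real points of $G(\C)\cdot\xi$ form one $G(\R)$-orbit.
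\end{enumerate}
\end{lemma}

\begin{proof}
(1) An involution in $\Gamma$ normalizes some maximal torus of $H$, so it is conjugate into $N_\Gamma(T)$. By Sylow's theorem it is then conjugate into $Q$. For elements of $H\tau$, conjugacy under $\Gamma$ and under $H$ coincide.

(2) A finite $2$-group, here $Q/T$, acting on a non-zero $\mathbb F_2$-vector space fixes a non-zero vector.

(3) By (2), $T=1$, so $Q$ is a finite $2$-group. If its normal subgroup $Q\cap H$ were non-trivial, it would contain a central involution of $Q$. So $|Q|=2$, and $I$ is a single $H$-conjugacy class. In Lemma \ref{lem:compact} we may then take $u\in K$.
\end{proof}

The centralizer in $U$ of an involution of $\fu$ is connected, with two exceptions: the involutions of $\fe_7$ whose fixed subalgebra has type $E_6T_1$ or $A_7$. For these it has two components, and the non-identity component acts on the fixed subalgebra by outer automorphisms \cite[\S4]{HY}. In particular $G(\R)$ is connected, except for $\fe_{7(7)}$ and $\fe_{7(-25)}$, where it has two components.

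In case (3) of the lemma, all the bounds proved below hold trivially. We therefore fix an admissible involution $z$, \emph{taken in $T$ whenever $T\neq1$}. Let $C$ be its centralizer in $G(\C)$ and $\fc$ the Lie algebra of $C$. Then $\xi\in\fc^r$. The \emph{type} of $z$ is that of $\fc$.

Sort the elements of $I$ which commute with $z$ according to conjugacy under $C\cap U$, and choose representatives $\tau_j=u_j\tau u_j^{-1}\in I$ with $u_j\in U$. Put
$$G_j=u_jG(\R)u_j^{-1},\qquad \fc_j=\fc\cap u_j\fg,\qquad \Omega_j=(C\cdot\xi)\cap\fc_j^r.$$
Each $\fc_j$ is a real form of $\fc$ in which $\xi$ is symmetric. We say that these real forms \emph{occur}. Let $\nu_j$ be the number of $(C\cap G_j)$-orbits in $\Omega_j$.

If $\tau_j\in C^0$, then $z$ and $\tau_j$ lie in a common maximal torus of $U$. In that case we let $w\in\Aut(\fu)$ be an automorphism acting on this torus by inversion. It commutes with $z$ and $\tau_j$. It is outer in type $E_6$, and belongs to $C\cap G_j$ in the other types.

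\begin{lemma}\label{lem:induction}
\begin{enumerate}
\item The real locus of $G(\C)\cdot\xi$ is the union of the sets $u_j^{-1}G_j\Omega_j$. So it consists of at most $\sum_j\nu_j$ orbits of $G(\R)$.
\item One has $\nu_j\le N(\fc_j)$.
\item Suppose that $\tau$ is inner, $\fg$ is not hermitian and $\fc_j=\fc'\oplus\fsl_2(\R)$. Then $\nu_j\le N(\fc')$. (In type $G_2$, the second factor is the one of long roots.)
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemmas \ref{lem:compact} and \ref{lem:sylow}, it suffices to consider points $u^{-1}\xi$ with $u\tau u^{-1}=c\tau_jc^{-1}\in I$ and $c\in C\cap U$. The tuple $c^{-1}\xi$ lies in $(i\fu)^r$ and is negated by $\tau_j$, so it belongs to $\Omega_j$. Moreover $k=u^{-1}cu_j$ lies in $K$, and $u^{-1}\xi=k\,u_j^{-1}c^{-1}\xi$.

(2) It suffices to see that $C\cap G_j$ meets every component of $C$. Only $E_7$ is concerned. If $C$ is disconnected, then either $\tau_j$ or $w$ lies outside $C^0$, because $-1$ is not in the Weyl group of $E_6$ or $A_7$.

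(3) Here $C$ is connected, so $z$ and $\tau_j$ lie in a common maximal torus. The factor $\fsl_2(\R)$ corresponds to a pair $\pm\alpha$ of long non-compact roots, and $z=\exp(\pi i\alpha^\vee)$. Since $\fg$ is not hermitian, the complexified isotropy representation is irreducible, and $\pm\alpha$ are extreme weights of it.

So some $k\in G_j\cap U$ normalizes the torus and sends $\alpha$ to $-\alpha$. It commutes with $z$ and acts on $\fsl_2(\R)$ through the non-identity component of $\PGL_2(\R)$. Write $\Omega_j=\Omega'\times\Omega''$ according to the two ideals. By Proposition \ref{prop:linear}, either $\Omega''$ is connected or $k$ exchanges its two components.
\end{proof}

\subsection{Symmetric pairs}
Pairs of distinct commuting involutions of $\fu$ were classified up to $\Aut(\fu)$-conjugacy by Berger \cite{Be}; explicit representatives are given in \cite[\S5.1]{HY}. For our pairs $(\tau_j,z)$, the classification says that the conjugacy class is determined by $\fg$ and $\fc_j$, and that the possible $\fc_j$ are those of Table \ref{table}.

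Conjugacy of these pairs under $\Aut(\fu)$ is the same as conjugacy under $U$. Indeed, in type $E_6$ the pair is centralized by an outer automorphism, namely $\tau_j$ or $w$. Therefore \emph{each entry of the table contributes at most one index $j$}.

\begin{table}[ht]
\small
$$
\begin{array}{l|l|l}
\fg&\text{type of }z&\text{possible }\fc_j\\\hline
\fg_{2(2)}&A_1A_1&\fsl_2(\R)\oplus\fsl_2(\R)\\\hline
\ff_{4(4)}&C_3A_1&\fsp(6,\R)\oplus\fsl_2(\R),\quad\fsp(2,1)\oplus\fsu(2)\\
&B_4&\fso(5,4)\\
\ff_{4(-20)}&C_3A_1&\fsp(2,1)\oplus\fsu(2)\\
&B_4&\fso(8,1)\\\hline
\fe_{6(6)}&A_5A_1&\fsl_6(\R)\oplus\fsl_2(\R),\quad\fsl_3(\HH)\oplus\fsu(2)\\
&D_5T_1&\fso(5,5)\\
\fe_{6(2)}&A_5A_1&\fsu(3,3)\oplus\fsl_2(\R),\quad\fsu(4,2)\oplus\fsu(2)\\
&D_5T_1&\fso(6,4),\quad\fso^*(10)\\
\fe_{6(-14)}&A_5A_1&\fsu(5,1)\oplus\fsl_2(\R),\quad\fsu(4,2)\oplus\fsu(2)\\
&D_5T_1&\fso(8,2),\quad\fso^*(10)\\
\fe_{6(-26)}&A_5A_1&\fsl_3(\HH)\oplus\fsu(2)\\
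&D_5T_1&\fso(9,1)\\\hline
\fe_{7(7)}&D_6A_1&\fso(6,6)\oplus\fsl_2(\R),\quad\fso^*(12)\oplus\fsu(2)\\
&E_6T_1&\fe_{6(2)},\quad\fe_{6(6)}\\
&A_7&\fsu(4,4),\quad\fsl_8(\R),\quad\fsl_4(\HH)\\
\fe_{7(-5)}&D_6A_1&\fso^*(12)\oplus\fsl_2(\R),\quad\fso(8,4)\oplus\fsu(2)\\
&E_6T_1&\fe_{6(2)},\quad\fe_{6(-14)}\\
&A_7&\fsu(4,4),\quad\fsu(6,2)\\
\fe_{7(-25)}&D_6A_1&\fso(10,2)\oplus\fsl_2(\R),\quad\fso^*(12)\oplus\fsu(2)\\
&E_6T_1&\fe_{6(-14)},\quad\fe_{6(-26)}\\
&A_7&\fsu(6,2),\quad\fsl_4(\HH)\\\hline
\fe_{8(8)}&E_7A_1&\fe_{7(7)}\oplus\fsl_2(\R),\quad\fe_{7(-5)}\oplus\fsu(2)\\
&D_8&\fso(8,8),\quad\fso^*(16)\\
\fe_{8(-24)}&E_7A_1&\fe_{7(-25)}\oplus\fsl_2(\R),\quad\fe_{7(-5)}\oplus\fsu(2)\\
&D_8&\fso(12,4),\quad\fso^*(16)
\end{array}
$$
\caption{Non-compact symmetric subalgebras defined by an inner involution $z$. One-dimensional centres are omitted.}\label{table}
\end{table}

\subsection{Proof of Proposition \ref{prop:exceptional}}
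We apply Lemma \ref{lem:induction} and Section \ref{sec:classical}. In particular $N(\fso(p,q))$ is at most $10$, $16$, $26$, $68$ for $q=4,5,6,8$. Note that if a form $\fc'\oplus\fsu(2)$ occurs, then the $A_1$-component of $\xi$ is zero.

\subsubsection{$G_2$, $F_4$ and $E_6$}
Adding up the entries in each line of the table gives
\begin{align*}
N(\fg_{2(2)})&\le2,& N(\ff_{4(4)})&\le\max(8+2,\,10),\\
N(\ff_{4(-20)})&\le2,& N(\fe_{6(6)})&\le\max(4+1,\,16),\\
N(\fe_{6(-26)})&=1,& N(\fe_{6(2)})&\le\max(8+4,\,10+4).
\end{align*}

For $\fe_{6(-14)}$, each entry contributes at most $4$. If two entries occur, each contributes at most $2$. In type $D_5T_1$ this is Proposition \ref{prop:orthogonal}(3). In type $A_5A_1$ the $A_1$-component of $\xi$ is zero, and \eqref{eq:rank} gives $b\le1$ for both forms. So $N(\fe_{6(-14)})\le4$.

We shall need the following refinement:
\begin{equation}\label{eq:e6}
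N(\fe_{6(2)})\le2\quad\text{if $H$ is finite.}
\end{equation}
Indeed, in that case $\fc$ has no centre, so $z$ has type $A_5A_1$. The $A_1$-component of $\xi$ is non-zero, so only $\fsu(3,3)\oplus\fsl_2(\R)$ occurs. The module $\C^6$ is simple, since otherwise a torus would centralize $\xi$. Hence $b\le1$.

\subsubsection{$\fe_{7(7)}$}
As $G(\R)$ has two components,
$$N\le2\max(26+8,\ 14+16,\ 16+2+1)=68.$$

\subsubsection{$\fe_{7(-25)}$}
The set $G_j\Omega_j$ always has at most $2N(\fc_j)$ components. If $C\cdot\xi$ is connected and $\tau_j\in C^0$, it has at most $N(\fc_j)$. Indeed, $w$ preserves $\Omega_j$ and reverses the centre of the maximal compact subalgebra. So $w\notin G_j^0$, and $G_j\Omega_j=G_j^0\Omega_j$.

In type $D_6A_1$ the group $C$ is connected, and each entry contributes at most $8$. If both occur, the $A_1$-component of $\xi$ is zero, and \eqref{eq:rank} gives $b\le1$ for $\fso^*(12)$. Then $N\le4+2$.

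In types $E_6T_1$ and $A_7$, number the entries as in the table. The first has $\tau_1\in C^0$ and $N(\fc_1)\le4$. The second has $\tau_2\notin C^0$ and $N(\fc_2)=1$. If only one occurs, then $N\le8$. If both occur, then $\tau_1\tau_2\in C\smallsetminus C^0$ fixes $\xi$. So $C\cdot\xi$ is connected, and $N\le4+2$.

\subsubsection{$\fe_{7(-5)}$}
An involution of $U$ lifts to an involution of the simply connected group exactly when it has type $D_6A_1$ \cite[\S4.2]{HY}. So the elements of $T[2]$ of this type, together with $1$, form a $Q$-stable subgroup of index at most $2$.

If this subgroup is non-trivial, choose $z$ in it. The two entries contribute at most $8$ and $10$. If both occur, \eqref{eq:rank} gives $b\le2$ for $\fso^*(12)$. So $N\le4+10$.

In the remaining case we prove more:
\begin{equation}\label{eq:e7}
N(\fe_{7(-5)})\le6\quad\text{if $T$ contains no involution of type $D_6A_1$.}
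\end{equation}
Here $\dim T\le1$, and there are three possibilities for $z$.
\begin{itemize}
\item Type $E_6T_1$. The centre of $\fc$ centralizes $\xi$, so the $E_6$-component of $\xi$ has finite centralizer in $E_6$. By \eqref{eq:e6}, $N\le2+4$.
\item Type $A_7$. The module $\C^8$ has at most two simple summands. So it has at most four classes of invariant hermitian forms, all signatures included, and $N\le4$.
\item Type $D_6A_1$. Then $T=1$, so only $\fso^*(12)\oplus\fsl_2(\R)$ occurs. If $b=3$, then $\HH^6$ is an orthogonal sum of three invariant planes, and the factor $\fsu(2)\subset\fso^*(4)$ of each plane centralizes $\xi$. This is impossible, so $b\le2$ and $N\le4$.
\end{itemize}

\subsubsection{$\fe_{8(8)}$}
One has $N\le\max(68+14,\ 68+16)=84$.

\subsubsection{$\fe_{8(-24)}$}
Choose $z$ of type $D_8$ if this is possible.

Suppose that $z$ has type $D_8$. If $\fso(12,4)$ occurs, then \eqref{eq:rank} gives $b\le2$ for $\fso^*(16)$, so $N\le10+4$. Assume that only $\fso^*(16)$ occurs. The element $w$ reverses the centre of $\fu(8)$, so its action on $\fso^*(16)$ is induced by an $\HH$-linear map changing $h$ into $-h$. The patterns $\epsilon$ and $-\epsilon$ thus give the same $(C\cap G_j)$-orbit, and $N\le8$.

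Suppose that $z$ has type $E_7A_1$. The two entries contribute at most $8$ and $14$, so we may assume that both occur. It suffices to show that \eqref{eq:e7} applies, for then $N\le8+6$.

The $A_1$-component of $\xi$ is zero, so $H$ contains the factor $\SU(2)$ of $C\cap U$. Thus $T\ne1$ and $z\in T$. Moreover $T=T'T''$, where $T''\subset\SU(2)$ and $T'$ is a maximal torus of the centralizer of $\xi$ in the simply connected group $E_7\subset C\cap U$.

The $2$-torsion of a maximal torus of $U$ containing $T$ is the $E_8$-lattice modulo $2$. Its quadratic form $\varphi$ takes the value $1$ on involutions of type $E_7A_1$ and $0$ on those of type $D_8$. Let
$$B=\{y\in T[2]:\varphi(yz)=\varphi(y)+1\}$$
be the orthogonal of $z$ in $T[2]$. It is $Q$-stable and contains $z$. It also contains $T'[2]$, because $z$ is the class of the root of the factor $A_1$, and $T'$ centralizes this factor.

If $B\neq\langle z\rangle$, then $Q$ fixes a non-trivial coset $\{y,yz\}$ in $B/\langle z\rangle$. Its two elements have different types, so $Q$ fixes each of them. One of them is then admissible of type $D_8$, contrary to the choice of $z$.

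Hence $T'$ contains no involution other than possibly $z$, which generates the centre of $E_7$. So the image of $T'$ in the adjoint group contains no involution of type $D_6A_1$, and \eqref{eq:e7} applies. \qed

\section{Large fibres and openness}\label{sec:large}

\subsection{The upper bound}
Propositions \ref{prop:linear}, \ref{prop:orthogonal}, \ref{prop:exceptional} and Lemma \ref{lem:signs} give $N(\fg,\xi)\le2^\ell$ for every simple $\fg$ and every symmetric $\xi$. By multiplicativity the same holds for semisimple $\fg$. With Proposition \ref{prop:reduction} and \S\ref{sec:GIT}, this proves Theorem \ref{thm:bound}.

The same results give a strict inequality for:
\begin{itemize}
\item complex simple algebras, $\fsl_n(\R)$ with $n\ge3$, and $\fsl_n(\HH)$ with $n\ge2$;
\item $\fso(p,1)$ with $p$ odd, and $\fso(p,q)$ with $p\ge q\ge3$;
\item the exceptional algebras other than $\ff_{4(-20)}$, $\fe_{6(-14)}$ and $\fe_{7(-25)}$.
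\end{itemize}
This proves the ``only if'' part of Theorem \ref{thm:sharp}.

\subsection{Configurations with prescribed stabilizer}
Let $G$ be adjoint, with $\fg$ simple and non-compact. Let $\Psi=-\Psi\subset\Sigma$ be a closed subsystem.

\begin{lemma}\label{lem:realize}
If $r$ is a large enough multiple of $|W|$, there is a real semi-stable point $x\in F^r$ with closed orbit whose stabilizer is the subgroup fixing $\fa\oplus\bigoplus_{\alpha\in\Psi}\fg_\alpha$ pointwise.
\end{lemma}

\begin{proof}
The moment map identifies $F(\C)$ with $U\xi_0$ and $F(\R)$ with $K\xi_0$, for some non-zero $\xi_0\in\fa$. On $F^r$ it is the sum of the coordinates. Since $W$ acts irreducibly on $\fa$, the $|W|$ translates of $\xi_0$ span $\fa$ and have sum zero.

Let $\fs$ be the sum of the centralizer of $\fa$ and the $\fg_\alpha$ with $\alpha\in\Psi$. It is a $\tau$-stable subalgebra, and the conjugates of $\fa$ under $\exp(\fs\cap\fk)$ cover $\fs\cap\fp$. Juxtaposing enough conjugates of the above family, we get a tuple $x$ which has sum zero and spans $\fs\cap\fp$.

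By the Kempf--Ness theorem, the orbit of $x$ is closed in $\Xss$ and its stabilizer is the pointwise fixer of $\fs\cap\fp$. This is the stated subgroup.
\end{proof}

Let $t,t'\in A(\C)$ take the values $\pm1$ on $\Psi$. Then $tx$ and $t'x$ are real points. If $tx=mt'x$ with $m\in G(\R)$, then $m$ centralizes $\fa$ and acts on $\fg_\alpha$ by the scalar $\alpha(t/t')$ for every $\alpha\in\Psi$. By \eqref{eq:det},
\begin{equation}\label{eq:chi}
\chi(\alpha)=\alpha(t/t')\quad\text{for every $\alpha\in\Psi$ of odd multiplicity.}
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm:sharp}]
Let $\Psi=\{\pm2e_1,\dots,\pm2e_\ell\}$ be the set of longest roots. For $\epsilon\in\{\pm1\}^\ell$, choose $t_\epsilon\in A(\C)$ on which $2e_i$ takes the value $\epsilon_i$.

Suppose $t_\epsilon x=mt_{\epsilon'}x$ with $m\in G(\R)^0$. The integer $\langle2e_i,\beta^\vee\rangle$ is even for every $\beta\in\Sigma$, so $\chi(2e_i)=1$. By \eqref{eq:chi}, $\epsilon=\epsilon'$. The real locus of the closed orbit $G\cdot x$ therefore has $2^\ell$ components. These are the orbits of the real points of the simply connected cover of $G$.
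\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
The map $\theta$ for $G$ is the composite of the quotient map by a finite group and the map $\theta$ for the adjoint group. The former is continuous, open and surjective, so we may assume $G$ adjoint.

(1) By Propositions \ref{prop:reduction}, \ref{prop:linear}, \ref{prop:orthogonal}(2) and \ref{prop:exceptional}, the real points of a complex orbit form at most one $G(\R)$-orbit. So $\theta$ is injective. Being proper, it is a homeomorphism onto its image.

(2) As $\Sigma$ is not of type $A$, some simple root $\alpha_0$ has coefficient $2$ in the highest root $\delta=\sum n_\alpha\alpha$. Let $\Psi$ consist of the roots in which $\alpha_0$ has even coefficient. Let $t\in A(\C)$ take the value $i$ on $\alpha_0$ and $1$ on the other simple roots.

By \S\ref{sec:roots}, $\delta$ has odd multiplicity. So does every simple root $\alpha$ with $n_\alpha$ odd, since outside type $G_2$ such a root has the same length as $\delta$. If $tx$ were $G(\R)$-conjugate to $x$, then \eqref{eq:chi} would give
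$$-1=\chi(\delta)=\prod\chi(\alpha)^{n_\alpha}=1.$$
Hence $x$ and $tx$ define distinct points of one fibre of $\theta$.

Lemma \ref{lem:realize} with $\Psi=\Sigma$ provides a closed orbit with trivial stabilizer. By Luna's slice theorem \cite{Lu}, such orbits fill a non-empty Zariski open subset $X^\circ$. Since $X$ is smooth and irreducible, $X^\circ(\R)$ is dense in $X(\R)$. The fibre of $\theta$ through a point of $X^\circ(\R)$ is a singleton.

Take disjoint open neighbourhoods $\mathcal V$ and $\mathcal V'$ of the classes of $x$ and $tx$. If $\theta$ were open onto its image, $\mathcal V\cap\theta^{-1}(\theta(\mathcal V'))$ would be open and non-empty. It would then contain the class of a point of $X^\circ(\R)$, whose fibre would meet both $\mathcal V$ and $\mathcal V'$. This is a contradiction.
\end{proof}

\section{Real forms of $\SL_n(\C)$}\label{sec:SL}

\subsection{The fibres}

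\begin{proof}[Proof of Theorem \ref{thm:SL}]
The orbit of $x$ is closed in $\Xss$, hence affine, so its stabilizer is reductive. The algebra of endomorphisms of $\C^n$ preserving all the subspaces of $x$ is therefore semisimple. Thus $\End(E_i)=\C$, $\Hom(E_i,E_k)=0$ for $i\ne k$, and $\Aut(x)=\prod\GL_{m_i}(\C)$.

(a), (b) Put $\eta=1$ in case (a) and $\eta=-1$ in case (b). The real points of the orbit, modulo $\GL_n(\R)$ or $\GL_{n/2}(\HH)$, correspond to the antilinear automorphisms $J$ of $x$ with $J^2=\eta$, modulo $\Aut(x)$.

Since $y$ is real, conjugation permutes the $E_i$ and preserves multiplicities. On a pair of exchanged isotypic components, $J$ exists and is unique up to isomorphism. A self-conjugate $E_i$ has an antilinear automorphism $J_i$ of square $\eta_i=\pm1$. On $E_i\otimes\C^{m_i}$ one has $J=J_i\otimes J'$ with $J'^2=\eta\eta_i$. Such a $J'$ exists if and only if $\eta_i=\eta$ or $m_i$ is even, and it is then unique up to conjugation. This proves (b), since $\GL_{n/2}(\HH)=\R_{>0}\cdot\SL_{n/2}(\HH)$.

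A $\GL_n(\R)$-orbit splits into two $\SL_n(\R)$-orbits exactly when its real stabilizer has only positive determinants. The factors of this stabilizer are connected, except for the groups $\GL_{m_i}(\R)$ attached to the real $E_i$. On these the determinant is $\det^{\dim E_i}$. This proves (a).

(c) The groups $\SU(p,q)$ and $\mathrm U(p,q)$ have the same orbits. These correspond to the hermitian forms of signature $(p,q)$ for which every flag of $x$ is its own orthogonal, modulo $\Aut(x)$.

Since $y$ is real, conjugate duality permutes the $E_i$ and preserves multiplicities. A pair of exchanged isotypic components carries one class of forms, which is hyperbolic. By Schur's lemma, a self-dual $E_i$ is hermitian, with a form unique up to a real scalar. The forms on $E_i\otimes\C^{m_i}$ then correspond to the hermitian forms on $\C^{m_i}$. The one with $a$ negative squares contributes $(m_i-2a)s_i$ to $p-q$.
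\end{proof}

\subsection{Isotropic lines}
Consider flags $(L,L^\perp)$ for $\SU(p,q)$, with $n\ge3$ and the polarization of \cite[\S4]{FMS}. Let $x$ be a real semi-stable point with closed orbit, given by isotropic vectors $v_1,\dots,v_r$. As in the rank one study \cite{CG}, we use their Gram matrix.

The span $S$ of the $v_j$ is non-degenerate. Otherwise, a one-parameter subgroup contracting its radical would give a limit with the same Gram matrix, hence semi-stable, but with a smaller span.

Join $j$ to $k$ when $h(v_j,v_k)\neq0$. The connected components of this graph give an orthogonal decomposition $S=\bigoplus S_a$.

\begin{proposition}
Consider the sets of non-bipartite components such that, after the sign of $h$ is changed on the corresponding $S_a$, the space $S$ has at most $p$ positive and at most $q$ negative squares. Their number is the cardinality of the fibre of $\theta$ through $x$.
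\end{proposition}

\begin{proof}
An endomorphism $g$ of the summand $S_a$ satisfies $gv_j=t_jv_j$ and $g^*v_j=u_jv_j$, with $t_j=\bar u_k$ along each edge. If the component is not bipartite, $g$ is scalar, so $S_a$ is indecomposable and hermitian. If it is bipartite, its two parts span non-isomorphic indecomposable summands, dual to each other. All these summands have multiplicity one, because they contain different lines.

Finally, $S^\perp$ is a multiple of a one-dimensional hermitian summand. Now apply Theorem \ref{thm:SL}(c).
\end{proof}

In signature $(1,n-1)$ the graph is connected. The fibre has two points if $\dim S=2$ and at least three of the lines are distinct, and one point otherwise. For $\dim S\ge3$ this is \cite[Theorem 1.4]{FMS}.

\subsection{Quadruples of $m$-planes in $\C^{2m}$}
In $\C^m\oplus\C^m$, take the two factors, the diagonal, and the graph of a diagonalizable matrix with eigenvalues $\lambda\neq0,1$ of multiplicities $m_\lambda$. This configuration is $\bigoplus E_\lambda^{m_\lambda}$, where $E_\lambda$ consists of four lines in $\C^2$ with cross-ratio $\lambda$.

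Each $E_\lambda$ is stable, so the orbit of the sum contains a zero of the moment map and is closed. It lies above a real point when $m_{\bar\lambda}=m_\lambda$ for all $\lambda$. For $\lambda\in\R$, the summand $E_\lambda$ is real, and hermitian with $s=0$. For $\lambda\notin\R$, it is neither self-conjugate nor self-dual. Theorem \ref{thm:SL} gives:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c}
$G(\R)$&cardinality of the fibre\\\hline
$\SL_{2m}(\R)$&$2$\\
$\SU(m,m)$&$\prod_{\lambda\in\R}(m_\lambda+1)$\\
$\SL_m(\HH)$&$1$ if $m_\lambda$ is even for all real $\lambda$, and $0$ otherwise
\end{tabular}
\end{center}
With $m$ distinct real eigenvalues, four flags already attain the bound of Theorem \ref{thm:bound} for $\SU(m,m)$.

\begin{remark}
For $m=2$ the last line agrees with \cite[Theorem 1.6]{FMS}. The first two lines show that $\theta$ is not injective for $\SL_4(\R)$ and $\SU(2,2)$, contrary to what is stated there.

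Both facts can be checked directly. For real planes with Pl\"ucker vectors $t_j$, the sign of $(t_1\wedge t_2)(t_2\wedge t_3)(t_3\wedge t_1)$ is preserved by $\SL_4(\R)$ and reversed by a matrix of determinant $-1$. For isotropic planes, the Maslov index of the first three is preserved by $\SU(2,2)$ and reversed by a linear map changing $h$ into $-h$.
\end{remark}

\end{document}
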